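\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spr}{\operatorname{spread}}

\begin{document}
\title{Optimal Approximation Schemes for Pricing Ordered Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the time needed to compute near-optimal item prices when $n$ items fall into $k$ totally ordered categories. Chawla, Rezvan, Teng and Tzamos gave a $(1+\eps)$-approximation in time $n^{\poly(k,1/\eps)}$ and ruled out an FPTAS.

For $k=1$ we give an efficient approximation scheme, whose running time is $(1/\eps)^{O(1/\eps)}$ times a fixed polynomial. For $k\ge2$ we reduce the exponent of $n$ to $O(k\log k/\eps^2)$. Under Gap-ETH, both exponents are optimal up to absolute constants. In particular, an efficient scheme exists for one category but not for two. We also answer an open question of the same authors: for an additive buyer with ordered item values, item pricing is an $O(\log\log n)$ approximation to the optimal buy-many revenue, which matches their lower bound.
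\end{abstract}

\section{Introduction}

Posting a price for each item is the most familiar way to sell, but good prices are hard to compute. Already for one unit-demand buyer, the optimal revenue is hard to approximate within roughly $\sqrt n$ \cite{CLN13}. Chawla, Rezvan, Teng and Tzamos \cite{CRTT22} found a natural structure that removes this barrier. The items are split into $k$ categories, each ordered by quality, and the buyer cares only about the best item she receives from each category. For this setting they gave a PTAS whose exponent is polynomial in $k$ and $1/\eps$. They also proved strong NP-hardness for $k=1$.

These results leave a wide gap. Strong NP-hardness does not say whether the exponent of $n$ has to depend on $\eps$ at all. In this paper we close the gap for every $k$.

\paragraph{The complexity of near-optimal item pricing.}
Let $m$ be the support size of the value distribution and $b$ its bit complexity. Our algorithms are deterministic and need no assumption beyond the model of \cite{CRTT22}. Our lower bounds are conditional on the Gap Exponential Time Hypothesis (Gap-ETH).

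\begin{theorem}\label{thm:one}
For totally ordered items, a $(1+\eps)$-approximate item pricing can be computed in time $(1/\eps)^{O(1/\eps)}\poly(m,n,b)$. Under Gap-ETH, there is a constant $c>0$ such that no scheme runs in time $(1/\eps)^{c/\eps}\poly(m,n,b)$.
\end{theorem}

\begin{theorem}\label{thm:many}
For $k\ge2$ categories, a $(1+\eps)$-approximate item pricing can be computed in time $n^{O(k\log k/\eps^2)}\poly(m,b)$. Under Gap-ETH, there are absolute constants $c,\eps_0>0$ such that, for every fixed $k\ge2$ and $\eps\le\eps_0$, no algorithm does so in time $n^{ck\log k/\eps^2}\poly(m,b)$.
\end{theorem}

The table compares these bounds with the size of the enumeration in \cite{CRTT22}. Fixed polynomial factors are omitted.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Previous \cite{CRTT22} & Upper bound & Lower bound\\
\midrule
$k=1$ & $n^{O(\eps^{-3}\log(1/\eps))}$ & $(1/\eps)^{O(1/\eps)}$ & $(1/\eps)^{\Omega(1/\eps)}$\\
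$k\ge2$ & $n^{O(k^2\eps^{-3}\log(k/\eps))}$ & $n^{O(k\log k/\eps^2)}$ & $n^{\Omega(k\log k/\eps^2)}$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Item pricing versus buy-many mechanisms.}
For $k$ categories, item pricing is a $\Theta(\log k)$ approximation to the optimal buy-many revenue \cite{CRTT22}. For an additive buyer whose types all rank the items in the same way, that paper proves a lower bound of $\Omega(\log\log n)$ and asks whether item pricing attains it. It does.

\begin{theorem}\label{thm:add}
For an additive buyer with totally ordered item values, item pricing is an $O(\log\log n)$ approximation to the optimal buy-many revenue.
\end{theorem}

\paragraph{Extensions.}
By Dilworth's theorem, a partial order of width $k$ splits into $k$ chains, which can serve as categories. Theorem~\ref{thm:many} therefore covers the partially ordered setting of \cite{CRTT22}. Theorem~\ref{thm:add} does not extend to all non-additive buyers who share a ranking of the items (Section~\ref{sec:additive}).

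\paragraph{Our techniques.}
From \cite{CRTT22} we take the description of a pricing by the best item available at each price. Like them, we absorb rounding errors by a small discount, an idea usually attributed to Nisan. Their algorithm splits the prices into nearly independent blocks. We instead write the revenue as $\int\Pr[\text{payment}\ge\tau]\,d\tau$ and sweep over $\tau$, storing only what is needed to compare the payment with $\tau$. Such a payment may consist of one price near $\tau$ or of $k$ prices near $\tau/k$. So $\log k$ price scales matter in each category, which explains the factor $k\log k$.

For $k=1$, prices far from $\tau$ can be stored much more coarsely. We keep them in a pruned binary tree, in the style of the q-digest \cite{SBAS04}. We keep the tree small by placing discounts greedily, with the charging argument of the Misra--Gries algorithm \cite{MG82}.

Our lower bounds store many bits of a truth assignment in the position of a single price jump. The seller can cheat by offering discounts, so we arrange the buyers in layers and make a discount in one layer costly in all later ones.

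\subsection{Other related work}

Hartline and Koltun \cite{HK05} discretize prices for a constant number of items. Chen, Huh and Kandasamy \cite{CHK24} study totally ordered items as a model of data pricing, with values in $[0,1]$ and additive error $\eps$. For that easier goal they record the bound $n^{O(\eps^{-2}\log(1/\eps))}$ from \cite{CRTT22}, and give alternatives that are exponential in $m$. These algorithms serve as subroutines in \cite{CCK25}. For unordered items with independent values, a PTAS was given in \cite{BGPT25}.

Lower bounds on the exponents of approximation schemes go back to Marx \cite{Marx07}; see \cite{CKO26} for recent results under Gap-ETH. Our use of one block of variables for each pair of layers follows the edge representation common in parameterized reductions \cite{FHRV09}. For arbitrary valuations, the gap between item pricing and buy-many mechanisms is $\Theta(\log n)$ \cite{CTT19}.

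\subsection{Organization}

Section~\ref{sec:warm} sets up the tools shared by both settings. Section~\ref{sec:total} proves Theorems~\ref{thm:one} and~\ref{thm:add}, and Section~\ref{sec:partial} proves Theorem~\ref{thm:many}. Three lemmas are proved in the appendix.

\section{Definitions}

A seller offers $n\ge2$ items to one buyer. Her valuation $v$ is monotone, has $v(\emptyset)=0$, and is drawn from a known distribution.

\paragraph{Categories.}
The items form $k$ totally ordered categories, and $v(S)$ depends only on the best item of $S$ in each. A \emph{bundle} has at most one item per category. A set \emph{dominates} a bundle if it is at least as good in every category. For $k=1$ we write $v_1\le\dots\le v_n$, and item $0$, of value and price $0$, stands for buying nothing.

\paragraph{Input Model.}
As in \cite{CRTT22}, the input lists $m$ types, their probabilities, and their values for all bundles. All numbers have at most $b$ bits. Values lie in $\{0\}\cup[1,2^b]$, and $v([n])\ge1$ for every type.

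\paragraph{Item Pricings.}
Under prices $p$, the buyer maximizes $v(S)-p(S)$, where $p(S)=\sum_{i\in S}p_i$. She breaks ties toward the higher payment. The expected payment is $\rev(p)$, and its maximum is $\opt$. Pricing every item at $1/k$ shows that $\opt\ge1/k$. We allow the price $\infty$, which can always be replaced by $2^{b+1}$.

A pricing is \emph{monotone} if it is nondecreasing in each category. Lowering each price to the least price of a weakly better item in its category changes no payment, so we consider only monotone pricings. The \emph{profile} $x(z)$ of such a pricing records, for each category, the best item of price at most $z$, if there is one.

\paragraph{Buy-many Mechanisms.}
A mechanism is a menu of priced lotteries over sets, including the empty set at price $0$. We use only one consequence of the buy-many constraint. Given finitely many lotteries on the menu, some lottery on the menu costs at most their total price and can be coupled to contain the union of their independent outcomes.

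\paragraph{Gap-ETH.}
The hypothesis is due to Dinur \cite{Dinur16} and to Manurangsi and Raghavendra \cite{MR17}. We use its standard bounded-occurrence form, obtained by the linear-size reduction of \cite{PY91}. There are constants $c_0,\gamma_0,D>0$ for which no $O(2^{c_0N})$-time algorithm solves the following problem. The input is a 3-CNF formula $\Psi$ with $N$ clauses and at most $D$ occurrences of each variable. In a \emph{yes-instance}, $\Psi$ is satisfiable. In a \emph{no-instance}, every assignment violates at least $\gamma_0N$ clauses.

\section{Warm-Up: Thresholds and Layers}\label{sec:warm}

\subsection{Price thresholds}

Fix a power of two $K\ge2^{10}$ and let $\alpha=1/K$. Both algorithms obtain revenue $(1-O(\alpha))\opt$, with an absolute constant, so $K=\Theta(1/\eps)$ suffices.

A \emph{level} is a number $j2^s$ with $j,s\in\Z$ and $8K^2\le j<16K^2$. Consecutive levels have ratio at most $1+\alpha^2$. Let $\tau_1$ be the largest power of two that is at most $\alpha/k$. The \emph{thresholds} $\tau_1<\tau_2<\cdots$ are the levels in $[\tau_1,2^b]$; there are $O(K^2(b+\log(kK)))$ of them. Threshold $\tau_t$ has \emph{weight} $\tau_t-\tau_{t-1}$, where $\tau_0=0$.

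The thresholds up to $z$ have total weight at most $z$. For $0\le P\le2^b$, the largest threshold up to $(1-\alpha)P$ is at least $(1-2\alpha)P$, unless $(1-\alpha)P<\tau_1\le\alpha\opt$. Hence
\begin{equation}\label{eq:weight}
\text{the thresholds in }[\alpha P,(1-\alpha)P]\text{ have weight at least }(1-3\alpha)P-\alpha\opt.
\end{equation}

At threshold $\tau$ we will store a price $z$ with error at most
\[
g_\tau(z)=\begin{cases}
\frac14\max\{\alpha^2z,\ \alpha|z-\tau|\}&\text{if }k=1,\\[2pt]
\frac14\max\{\alpha^2z,\ \alpha^2\tau/k,\ \alpha(z-2\tau)\}&\text{if }k\ge2.
\end{cases}
\]
For a positive dyadic rational $\pi$, let $\sigma(\pi)$ be the largest $2^s$, $s\in\Z$, of which $\pi$ is an integer multiple. Thus $\pi$ is a level exactly when $\pi\le16K^2\sigma(\pi)$. The \emph{window} at $\tau$ is the set of levels
\[
B_\tau=\{\pi\le4K\tau:\ g_\tau(\pi)\le4\sigma(\pi)\}.
\]

\begin{lemma}\label{lem:grid}
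The windows have the following properties.
\begin{enumerate}
\item[(a)] For each level $\pi$, the set $\{\tau>0:\pi\in B_\tau\}$ is an interval containing $[(1-\alpha)\pi,\pi]$.
\item[(b)] Rounding $z\in[0,2K\tau]$ up into $B_\tau$, or down into $B_\tau\cup\{0\}$, changes it by at most $g_\tau(z)$.
\item[(c)] If $k=1$, then $|B_\tau|=O(K\log K)$ and $\min B_\tau>\alpha^2\tau$. If $k\ge2$, then $|B_\tau|=O(K^2\log k)$.
\end{enumerate}
\end{lemma}

\subsection{Layered formulas}

For even $L$, a \emph{pair} is a set $e=\{\ell,\ell'\}$ with $1\le\ell\le L/2<\ell'\le L$. There are $L^2/4$ pairs.

\begin{lemma}\label{lem:layers}
There are constants $C,\gamma>0$ such that, given $\Psi$ and an even $L\le\sqrt N$, one can construct in polynomial time a 3-CNF formula $\Psi'$ with $M=\Theta(N)$ clauses and the following properties.
\begin{enumerate}
\item[(a)] The clauses form $L$ layers of equal size.
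\item[(b)] The variables form blocks $V_e$ of size at most $CN/L^2$, one for each pair $e$. A variable of $V_e$ occurs only in the two layers of $e$, and in at most three non-tautological clauses.
\item[(c)] For a yes-instance, $\Psi'$ is satisfiable. For a no-instance, every assignment violates at least $\gamma M$ clauses of $\Psi'$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:warm}.

\section{The Totally-Ordered Setting}\label{sec:total}

We prove the lower bound of Theorem~\ref{thm:one}, then match it, and finally turn to additive buyers.

\subsection{Hardness of approximating the optimal item pricing}

\begin{theorem}
Under Gap-ETH, there is $c>0$ such that no approximation scheme for $k=1$ runs in time $(1/\eps)^{c/\eps}\poly(m,n,b)$.
\end{theorem}

\begin{proof}
Let $N$ be large. Apply Lemma~\ref{lem:layers} with the least even $L$ such that $CN/L^2\le\frac14\log_2L$. Then $N=\Theta(L^2\log L)$. After padding the blocks to equal size, identify the assignments to each block with $\{0,\dots,Q-1\}$, where $Q\le L^{1/4}$.

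We construct weighted buyers and a number $R^*=O(L^2)$. The optimal weighted revenue will be at least $R^*$ for a yes-instance and at most $R^*-\Omega(1)$ for a no-instance.

\paragraph{Items.}
Each item $i$ has a \emph{floor} $\phi(i)$. There are reference items $r_1<\dots<r_{L+1}$ with $\phi(r_\ell)=3L\ell$. Between $r_\ell$ and $r_{\ell+1}$ lie the $L$ \emph{segments} of layer $\ell$, two for each pair $e\ni\ell$. A segment consists of $Q-1$ consecutive items with a common floor. In order, these floors are $3L\ell+L,\dots,3L\ell+2L-1$.

A \emph{configuration} $z$ gives each item a bit that is $0$ on reference items and nondecreasing along each segment. The pricing $\phi+z$ is then monotone. Let $y_{e,\ell}$ and $\bar y_{e,\ell}$ be the numbers of zeros in the two segments of $(e,\ell)$. Define
\[
F_\ell(z)=\frac{\#\{\text{clauses of layer $\ell$ violated by }(y_{e,\ell})_{e\ni\ell}\}}{M}
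+\frac{\#\{e\ni\ell:\ y_{e,\ell}+\bar y_{e,\ell}\ne Q-1\}}{L^2}.
\]
The indicator that a segment has exactly $s$ zeros is a difference of two consecutive bits, with the constants $0$ and $1$ at the ends. So $F_\ell$ is a polynomial of degree at most three in which each monomial uses at most one item per segment. The absolute values of its coefficients sum to $O(Q^3/L)$.

\paragraph{Buyers.}
We specify a buyer by a list of items with nondecreasing values. Any other item has the value of the last listed item before it, or $0$. Under a monotone pricing we may assume that she buys a listed item or nothing. There are three kinds of buyers.

\emph{Guards.} Guard $\ell$ lists all items up to $r_\ell$ at their floors. Her weight is $1/L$ for $\ell\le L$, and $1$ for $\ell=L+1$.

\emph{Links.} For $e=\{\ell<\ell'\}$, each item $i$ in the two segments of $(e,\ell)$ has a counterpart $j$ at the same position in the segments of $(e,\ell')$. A link of weight $L^{-3}$ lists $i$ at $\phi(i)+1$ and $j$ at $\phi(j)+1$. The links have total weight at most $Q/L$.

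\emph{Testers.} Take items $i_1>\dots>i_h$ from distinct segments of layer $\ell$, with $1\le h\le3$. The \emph{upper tester} lists each of them at its floor plus one, and $r_{\ell+1}$ at its floor. The \emph{lower tester} lists these items and $r_\ell$ at their floors. Write $i_{h+1}$ for the tester's reference item. Under $\phi+z$, either tester buys the highest of $i_1,\dots,i_h$ whose bit is $0$, and buys $i_{h+1}$ if there is none. She pays
\[
G(z)=\phi(i_1)+\sum_{t=1}^h\big(\phi(i_{t+1})-\phi(i_t)\big)z_{i_1}\cdots z_{i_t}.
\]
The leading coefficient is at least $L$ for an upper tester and at most $-L$ for a lower one. The other nonconstant coefficients have absolute value at most $L$. A monomial with coefficient $a$ can therefore be produced by a tester of weight at most $|a|/L$. This creates at most two nonconstant monomials of lower degree, with coefficients of absolute value at most $|a|$. Working downward in degree, we obtain testers of total weight $O(Q^3/L^2)$ whose weighted payments sum to $c_\ell-F_\ell(z)$, for a known constant $c_\ell$.

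Let $R^*$ be the sum of $\sum_\ell c_\ell$, the weighted floors $\phi(r_\ell)$ of the guards, and the weighted floors $\phi(j)$ of the links. The total weight is $O(1)$ and all values are $O(L^2)$, so $R^*=O(L^2)$.

\paragraph{Yes-instances.}
Let every $y_{e,\ell}$ follow a satisfying assignment, put $\bar y_{e,\ell}=Q-1-y_{e,\ell}$, and post $\phi+z$. Guard $\ell$ pays $\phi(r_\ell)$, each link buys its higher item, and every $F_\ell$ vanishes. The revenue is at least $R^*$.

\paragraph{No-instances.}
Fix a monotone pricing $p$. Let $d_i=\phi(i)-p_i$ and $u_\ell=\max\{0,\max_{i\le r_\ell}d_i\}$, and put $u=u_{L+1}$. The last guard has utility $u$, so she pays at most $\phi(r_{L+1})-u$. Say that guard $\ell\le L$ \emph{fails} if $d_{r_\ell}<u_\ell$. She then pays at most $\phi(r_\ell)-L$. If $\chi$ guards fail, the guards fall short of their share of $R^*$ by at least $\chi+u$.

Call layer $\ell$ \emph{good} if guard $\ell$ does not fail and $u_{\ell+1}<u_\ell+1$. At most $\chi+u$ layers are bad. In a good layer, take any $\theta\in(u_{\ell+1}-1,u_\ell]$, and on its segments set $z_i=0$ exactly when $d_i\ge\theta$. Then each of its testers pays at most $G(z)+1$:
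\begin{itemize}
\item A lower tester buys a segment item $i$ only if $d_i\ge d_{r_\ell}=u_\ell\ge\theta$. She then pays at most $\phi(i)\le G(z)$. Otherwise she pays at most $\phi(r_\ell)\le G(z)$.
\item If all segment bits of an upper tester are $1$, then $G(z)$ is her largest value. Otherwise one of her segment items gives utility at least $\theta+1>u_{\ell+1}$. She then buys a segment item $i$ with largest $d_i$. This item has $z_i=0$, so she pays at most $\phi(i)+1\le G(z)+1$.
\end{itemize}
So the testers of a good layer pay at most $c_\ell-F_\ell(z)+O(Q^3/L^2)$. In a bad layer, each tester pays at most $G(z)+3L$ for any $z$, and the total is at most $c_\ell+O(Q^3/L)$. Each link pays at most $\phi(j)+1$. Hence, for some $\eta=O(Q^3/L)=o(1)$, the revenue is at most
\[
R^*+\eta-(1-\eta)(\chi+u).
\]
This suffices if $\chi+u\ge1$.

Otherwise all layers are good, and we can take $\theta=0$ in all of them. Call a link \emph{broken} if $z_i=0$ and $z_j=1$. It has $d_i>d_j$, so it pays at most $\phi(j)+1-L$. With $Y$ broken links, the revenue is at most $R^*+\eta-\sum_\ell F_\ell(z)-Y/L^2$.

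Suppose $y_{e,\ell}\ne y_{e,\ell'}$ for a pair $e=\{\ell<\ell'\}$. If both sum conditions of $e$ hold, then $y_{e,\ell}>y_{e,\ell'}$ or $\bar y_{e,\ell}>\bar y_{e,\ell'}$, so a link of $e$ is broken. Let $I$ count the pairs with $y_{e,\ell}\ne y_{e,\ell'}$, and let $V$ count the violated clauses in the definitions of the $F_\ell$. The revenue is then at most $R^*+\eta-V/M-I/L^2$. Reading each block from its lower layer gives an assignment that violates at most $V+3CNI/L^2$ clauses. This is at least $\gamma M$, so $V/M+I/L^2=\Omega(1)$.

The construction takes polynomial time, and accuracy $\eps=\Theta(1/L^2)$ separates the two cases. A scheme as in the statement would run in time $2^{O(cL^2\log L)}\poly(N)=2^{O(cN)}\poly(N)$. For small $c$ this contradicts Gap-ETH.
\end{proof}

\subsection{An efficient PTAS}

\begin{theorem}\label{thm:eptas}
For $k=1$, a pricing with revenue $(1-O(\alpha))\opt$ can be found in time $2^{O(K\log K)}\poly(m,n,b)$.
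\end{theorem}

\begin{proof}
A \emph{view} at threshold $\tau$ is a nondecreasing map $q:\{0,\dots,n\}\to B_\tau\cup\{0,\infty\}$ with $q(0)=0$. Buyer $v$ \emph{passes} it if there is an item $j$ with $\tau\le q(j)<\infty$ such that
\begin{equation}\label{eq:test}
v_j-v_i\ge\Big(1-2\alpha\sqrt{q(j)/\tau}\Big)\big(q(j)-q(i)\big)\qquad\text{whenever }q(i)\le(1-\alpha)\tau.
\end{equation}
A \emph{chain} consists of one view $q_\tau$ for each threshold, with $q_\tau\ge q_{\tau'}$ pointwise for $\tau<\tau'$. Its \emph{score} is the expected total weight of the thresholds at which the buyer passes. The proof has four steps.
\begin{enumerate}
\item Any chain of score at least $(1-O(\alpha))\opt$ yields a pricing of revenue $(1-O(\alpha))\opt$.
\item Some near-optimal pricing has all its jumps in short candidate lists.
\item This pricing gives a chain with $q_\tau\in\mathcal F_\tau$, where $\mathcal F_\tau$ is an enumerable family of $(n+1)^62^{O(K\log K)}$ views.
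\item That chain has score at least $(1-O(\alpha))\opt$.
\end{enumerate}
The algorithm finds a highest-scoring chain with $q_\tau\in\mathcal F_\tau$ and applies Step 1. The score is a sum over thresholds, and only consecutive views constrain each other. So this is a longest-path computation within the claimed time.

\paragraph{Step 1.}
Given a chain, put $f_0=0$ and $f_i=\min_\tau\max\{q_\tau(i),\tau\}$ for $i\ge1$. Then
\begin{equation}\label{eq:f}
q_\tau(j)\ge\tau\ \Longrightarrow\ f_j\le q_\tau(j),
\qquad\qquad
f_i<\tau\ \Longrightarrow\ q_\tau(i)\le f_i.
\end{equation}
The second implication holds because, for $i\ge1$, the minimum defining $f_i$ is then attained at a threshold below $\tau$.

Let $\theta_s=2^{s+1}\alpha$. For $\theta_s\le1/2$, let $P_s$ be the $f$-price of the item bought under $(1-\theta_s)f$. Adding the buyer's optimality inequalities at two discounts shows that $P_s$ is nondecreasing in $s$. Also $\E P_s\le\opt/(1-\theta_s)\le(1+2\theta_s)\opt$. The algorithm outputs $(1-\theta_3)f$.

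Fix a buyer, and let $i$ be her purchase under this pricing. Suppose she passes at $\tau$ with item $j$, although $P_3\le(1-\alpha)\tau$. Write $z=q_\tau(j)$. By \eqref{eq:test}, \eqref{eq:f} and the optimality of $i$,
\[
\big(1-2\alpha\sqrt{z/\tau}\big)(z-P_3)\le v_j-v_i\le(1-\theta_3)(z-P_3).
\]
Thus $z/\tau\ge64$. Take $s\ge3$ with $4^{s-1}<z/\tau\le4^s$. Since $z\le4K\tau$, we have $\theta_{s+1}=2\theta_s\le1/2$. If $i'$ is her purchase under $(1-2\theta_s)f$, then
\begin{align*}
v_{i'}-v_j&\ge(1-2\theta_s)(P_{s+1}-z),\\
v_j-v_i&\ge(1-\theta_s)(z-P_3),\\
v_i-v_{i'}&\ge(1-\theta_3)(P_3-P_{s+1}).
\end{align*}
Adding gives $(2\theta_s-\theta_3)(P_{s+1}-P_3)\ge\theta_s(z-P_3)$. Hence $P_{s+1}-P_3\ge z/4>4^{s-2}\tau$.

So the largest threshold that she passes, and with it the total weight that she passes, is at most
\[
\frac{P_3}{1-\alpha}+\sum_s4^{2-s}(P_{s+1}-P_3).
\]
The sum runs over $s\ge3$ with $\theta_{s+1}\le1/2$. Over this range, $\lambda=\sum_s4^{2-s}\le1/3$ and $\sum_s4^{2-s}\theta_{s+1}=O(\alpha)$. Taking expectations,
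\[
\text{score}\le(1-\lambda)\E P_3+\lambda\opt+O(\alpha)\opt.
\]
A score of $(1-O(\alpha))\opt$ therefore forces $\E P_3\ge(1-O(\alpha))\opt$. The output has revenue $(1-16\alpha)\E P_3$.

\paragraph{Step 2.}
An \emph{anchor} is a number $K^s$ with $s\in\Z$. The next lemma is proved in Appendix~\ref{app:marks}.

\begin{lemma}\label{lem:marks}
For each anchor $a$ and items $\ell\le h$, one can compute in time $\poly(K,m,n,b,|\log a|)$ a set of at most $K^8+2$ \emph{marks} in $[\ell,h]$, including $\ell$ and $h$, such that the following holds. Some finite monotone pricing $p$, with profile $x$, has $\rev(p)\ge(1-11\alpha)\opt$, and $x(z)$ is a mark of $(a,x(a),x(Ka))$ whenever $a\le z\le Ka$.
\end{lemma}

The marks cut $(\ell,h]$ into intervals that each end at a mark. Let $\mathcal T(a,\ell,h)$ be a fixed balanced binary tree with these intervals as its leaves, in order. We identify each node with the union of its leaves. All these trees have at most $H=O(\log K)$ depths.

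Fix $p$ and $x$ from the lemma. Consider the forest of all trees $\mathcal T(a,x(a),x(Ka))$, with one extra leaf for the items of price zero. For a node $A$, let $\spr(A)=p_{\max A}-p_{\min A}$. Leaves have spread zero. Nodes of equal depth are disjoint, so
\begin{equation}\label{eq:spread}
\sum_{A:\ p_{\max A}\le z}\spr(A)\le Hz.
\end{equation}

\paragraph{Step 3.}
We first shrink some of the increments $\delta_r=p_r-p_{r-1}$. For a vector $\nu$, write $\nu(i,j]=\sum_{i<r\le j}\nu_r$. Let $W=10KH$, and make two passes.
\begin{itemize}
\item For $r=1,\dots,n$, let $\nu^-_r$ be the least number in $[0,\delta_r]$ for which at most $W$ nodes satisfy $\max A<r$ and $\nu^-(\max A,r]<2\spr(A)$.
\item For $r=n,\dots,1$, let $\nu^+_r$ be the least number in $[0,\delta_r]$ for which at most $W$ nodes satisfy $\min A\ge r$, $p_{\max A}\le4p_r$ and $\nu^+(r-1,\min A]<2\spr(A)$.
\end{itemize}
In either pass, use $\delta_r$ if there is no such number.

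Imagine raising each entry continuously from zero. While it rises, more than $W$ nodes are counted. In one pass, node $A$ is counted during a total rise of at most $2\spr(A)$. By \eqref{eq:spread}, $W\nu^-(0,i]\le2Hp_i$ and $W\nu^+(0,i]\le8Hp_i$. Put $\nu_r=\max\{\nu^-_r,\nu^+_r\}$ and $p'_i=p_i-\nu(0,i]$. Then $p'$ is monotone and $(1-\alpha)p\le p'\le p$.

\emph{The views.} If $\tau>p'_n$, let $q_\tau=0$. Otherwise take $c$ with $p'_{c-1}<\tau\le p'_c$. Call the items below $c$ \emph{low} and the others \emph{high}. A node is low or high if all its items are. Let
\[
\Gamma_\tau(z)=\alpha(z-\tau)\sqrt{z/\tau}\quad(\tau\le z\le K\tau),\qquad\qquad\Gamma_\tau(z)=\infty\quad(z>K\tau).
\]
A node $A$ is \emph{closed} if one of the following holds, and \emph{open} otherwise:
\begin{align*}
&A\text{ is low and }\spr(A)\le\tfrac12\nu(\max A,c];\\
&A\text{ is high and }\spr(A)\le\max\{\tfrac12\nu(c-1,\min A],\ \Gamma_\tau(p'_{\min A})\}.
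\end{align*}
Every leaf is closed. For an item $i$, let $A$ be the largest closed node containing it. If $i$ is low, put $\hat p_i=p'_{\min A}$ and round it down into $B_\tau\cup\{0\}$. If $i$ is high, put $\hat p_i=p'_{\max A}$ and round it up into $B_\tau\cup\{\infty\}$. The result is $q_\tau(i)$.

\emph{They form a chain.} Let $\tau<\tau'\le p'_n$. A closed low node at $\tau$ is closed at $\tau'$, and a closed high node at $\tau'$ is closed at $\tau$. By Lemma~\ref{lem:grid}(a),
\[
B_{\tau'}\cap[0,\tau]\subseteq B_\tau\qquad\text{and}\qquad B_\tau\cap[\tau',\infty)\subseteq B_{\tau'}.
\]
So $q_\tau(i)\ge q_{\tau'}(i)$ if $i$ is low at both thresholds or high at both. In the remaining case, $q_\tau(i)\ge p'_i\ge q_{\tau'}(i)$.

\emph{Few nodes are open.} Since $p'_{c-1}<p'_c$, both $\nu^-_c$ and $\nu^+_c$ are less than $\delta_c$. So at most $W$ low nodes are open, and at most $W$ high nodes with $p_{\max A}\le4p_c$ are open. At most $2H$ nodes contain both $c-1$ and $c$ or satisfy $p_{\min A}\le4p_c<p_{\max A}$.

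Every other open node is high and has $4\tau<p_{\min A}\le2K\tau$. If $p_{\min A}\in[4^s\tau,4^{s+1}\tau)$, its spread exceeds $\Gamma_\tau(4^s\tau/2)\ge\alpha8^{s-1}\tau$. Each depth has at most $1+32K2^{-s}$ such nodes. Summing over $1\le s\le\log_4(2K)$ and over the depths, we find $O(K\log K)$ open nodes in all. Consequently, each tree has $O(K\log K)$ maximal closed nodes.

\emph{The family.} Let $a_-$ be the largest anchor that is at most $\alpha^2\tau$, and $a_+$ the least anchor that is at least $K^2\tau$. At most six anchors lie in $[a_-,a_+]$. Since $B_\tau\subset(\alpha^2\tau,4K\tau]$, the view $q_\tau$ is $0$ up to $x(a_-)$ and $\infty$ after $x(a_+)$. Thus it belongs to the family $\mathcal F_\tau$ generated as follows.
\begin{itemize}
\item Choose nondecreasing items $h_a$ for the anchors $a\in[a_-,a_+]$. Assign $0$ to the items up to $h_{a_-}$, and $\infty$ to those after $h_{a_+}$.
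\item Partition each $(h_a,h_{Ka}]$ into $O(K\log K)$ nodes of $\mathcal T(a,h_a,h_{Ka})$.
\item Assign nondecreasing values from $B_\tau\cup\{0,\infty\}$ to the parts.
\end{itemize}
The zero view arises when every $h_a$ is $n$. A partition into $t$ nodes is determined by the shape of a binary tree with $t$ leaves, so there are at most $4^t$ such partitions. There are at most $2^{t+|B_\tau|+2}$ nondecreasing assignments to $t$ parts. Hence $|\mathcal F_\tau|\le(n+1)^62^{O(K\log K)}$.

\paragraph{Step 4.}
Suppose a buyer purchases $j$ under $p$, and let $\tau\in[\alpha p'_j,p'_j]$ be a threshold. We show that she passes $q=q_\tau$ with item $j$, which is high. Any $i$ with $q(i)\le(1-\alpha)\tau$ is low. By the definition of closed nodes,
\[
p'_i-\hat p_i\le\tfrac12\nu(i,j],\qquad\hat p_j-p'_j\le\max\{\tfrac12\nu(i,j],\ \Gamma_\tau(p'_j)\}.
\]
Taking $i=0$ gives $\hat p_j\le2p'_j\le2K\tau$, so Lemma~\ref{lem:grid}(b) applies and $q(j)$ is finite. Her choice under $p$ gives $v_j-v_i\ge p_j-p_i=p'_j-p'_i+\nu(i,j]$. Therefore
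\[
\hat p_j-\hat p_i\le v_j-v_i+\Gamma_\tau(p'_j).
\]
Let $\Delta=q(j)-q(i)$, so that $\Delta\ge\alpha q(j)$. On $[q(i),q(j)]$ we have $g_\tau\le\alpha\Delta/4$. Also $\Gamma_\tau(p'_j)\le\alpha\Delta\sqrt{q(j)/\tau}$. Hence
\[
\Delta\le\hat p_j-\hat p_i+\alpha\Delta/2\le v_j-v_i+2\alpha\Delta\sqrt{q(j)/\tau},
\]
which is \eqref{eq:test}. By \eqref{eq:weight}, the score is at least $(1-3\alpha)(1-\alpha)\rev(p)-\alpha\opt=(1-O(\alpha))\opt$.
\end{proof}

\subsection{Additive buyers}\label{sec:additive}

In this subsection the buyer is additive, and we index the items so that $v_1\ge\dots\ge v_n$ for every type. The optimal item pricing revenue is $\opt=\sum_i\rho_i$, where $\rho_i=\sup_zz\Pr[v_i\ge z]$. The following bound implies Theorem~\ref{thm:add}.

\begin{theorem}
Let $J=\lfloor\log_2n\rfloor+1$. Every buy-many mechanism has revenue at most $16\big(1+\ln(32J^2)\big)\opt$.
\end{theorem}

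\begin{proof}
For $0\le j<J$, let $I_j=[2^j,2^{j+1})\cap[n]$. The $\rho_i$ are nonincreasing, so $\sum_j|I_j|\rho_{2^j}\le2\opt$. Let $f_j(z)$ be the supremum of $\E|S\cap I_j|$ over lotteries $S$ on the menu of price at most $z$. Put $R=4J$ and $d_{j,t}=f_j(R^{t+2})-f_j(R^t)$ for $t\in\Z$. Since $f_j$ is nondecreasing and takes values in $[0,|I_j|]$, we have $\sum_td_{j,t}\le2|I_j|$.

Suppose the buyer pays $P>0$ for the lottery $S$, and take $t$ with $R^t\le P/(2J)<R^{t+1}$. For each $j$, choose a lottery $S_j$ of price at most $R^t$ that attains $f_j(R^t)$ up to an error $\eta>0$. Together $S$ and $S_j$ cost at most $2P<R^{t+2}$, so the buy-many constraint gives
\[
\E|(S\setminus S_j)\cap I_j|\le d_{j,t}+\eta.
\]
Buying all the $S_j$ in place of $S$ would save at least $P/2$. It must therefore lose at least that much value. Items of $I_j$ are worth at most $v_{2^j}$, so letting $\eta\to0$ gives $P/2\le\sum_jv_{2^j}d_{j,t}$.

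The terms below $R^t/2$ contribute at most $P/4$ to this sum. Define $h_t(z)=\min\{z,R^{t+2}\}$ for $z\ge R^t/2$, and $h_t(z)=0$ otherwise. Since $R^{t+2}>P$, every buyer satisfies
\[
P\le4\sum_{t\in\Z}\sum_jh_t(v_{2^j}d_{j,t}).
\]
Integrating the tail bound $\Pr[v_{2^j}d_{j,t}\ge z]\le\rho_{2^j}d_{j,t}/z$ gives
\[
\E\,h_t(v_{2^j}d_{j,t})\le\rho_{2^j}d_{j,t}\big(1+\ln(2R^2)\big).
\]
Summing over $t$ and $j$ completes the proof.
\end{proof}

A common ranking is not enough without additivity. Let $n=4^J$. For $1\le j\le J$, let a type of weight $2^{-j}$ have value $2^j$ for every set of at least $4^j$ items, and $0$ for smaller sets. These types treat all items alike. The buy-many pricing $\sqrt{|S|}$ earns $J$. Under an item pricing, let $h$ be the largest type who obtains positive value. The cheapest $4^j$ items then cost at most $4^{j-h}2^h$ for $j\le h$. So the revenue is at most $\sum_{j\le h}2^{j-h}\le2$, a gap of $\Omega(\log n)$.

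\section{The Partially-Ordered Setting}\label{sec:partial}

We now take $k\ge2$ categories, which includes partial orders of width $k$, and prove the two halves of Theorem~\ref{thm:many}.

\subsection{Hardness for two or more categories}

The new ingredient is complementarity. If one category runs upward while another runs downward, then many incomparable bundles can have nearly the same price.

\begin{theorem}
Under Gap-ETH, there are $c,\eps_0>0$ such that, for all fixed $k\ge2$ and $\eps\le\eps_0$, no algorithm finds a $(1+\eps)$-approximate item pricing in time $n^{ck\log k/\eps^2}\poly(m,b)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:layers} with the largest even $L\le\gamma^2/(500\eps)$. For small $\eps_0$ we have $L\ge4/\gamma$. Both $k$ and $L$ stay fixed as $N$ grows.

\paragraph{Encoding.}
Designate $\lfloor k/2\rfloor$ categories as $X$-categories and another $\lfloor k/2\rfloor$ as $Y$-categories. A leftover category holds one worthless item. A \emph{track} of size $r$ consists of $r$ categories of each kind. For each $r\in\{1,4,16,\dots\}$ with $r\le k/2$, fix $\lfloor k/(2r)\rfloor$ disjoint tracks of size $r$. Their sizes sum to at least $k/4$ for each $r$, so the total size of all tracks is $\kappa=\Omega(k\log k)$.

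Let $\beta=\lceil CN/(\kappa L^2)\rceil$ and $Q=4^{\beta+1}$. After padding, split each block $V_e$ into \emph{pieces}, with one piece of $r\beta$ variables for each track of size $r$. Encode the assignments to such a piece by words in $[Q]^r$ at pairwise Hamming distance at least $r/2$. The greedy Gilbert--Varshamov construction suffices: each chosen word excludes at most $2^rQ^{r/2}$ words, so it finds at least $2^{r\beta}$ codewords.

\paragraph{Items.}
Let $T_\ell=6L^2+\ell L$. Choose an integer $\xi_e\in[2L^2,4L^2)$ for each pair so that the $\xi_e$ are distinct and the numbers $T_\ell-\xi_e$, over all $e$ and $\ell\in e$, are distinct. This can be done greedily, since each earlier pair excludes at most five choices. All these numbers lie in $[2L^2,5L^2]$.

For a piece of $V_e$ with a track of size $r$, and for each $j\in[r]$, create the following segments of $Q$ items.
\begin{itemize}
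\item In the track's $j$th $X$-category, a segment $X_j(1)\prec\dots\prec X_j(Q)$ with floor $\xi_e/r$.
\item In its $j$th $Y$-category, for each $\ell\in e$, a segment $Y_{\ell,j}(Q)\prec\dots\prec Y_{\ell,j}(1)$ with floor $(T_\ell-\xi_e)/r$.
\end{itemize}
Order the segments of each category by floor. Raising any items by $1/r$ above their floors keeps different segments in order. Indeed, floors of the same size $r$ in one category differ by at least $1/r$, and the ranges $[2L^2/r,6L^2/r]$ of different sizes are disjoint.

For this piece, a layer $\ell\in e$, and $s,t\in[Q]^r$, define a \emph{listed bundle} of layer $\ell$ and its \emph{worth} by
\[
S_\ell(s,t)=\{X_j(s_j),\,Y_{\ell,j}(t_j):j\in[r]\},\qquad w(S_\ell(s,t))=T_\ell+\frac{|\{j:s_j>t_j\}|}{r}.
\]

\paragraph{Buyers.}
There is one type for each clause, and all are equally likely. A buyer of layer $\ell$ \emph{wants} every listed bundle of every earlier layer. For each piece, she also wants $S_\ell(s,s)$ whenever $s$ encodes an assignment to that piece that satisfies a literal of her clause. Her value for a set is the largest worth of a wanted bundle that it dominates, or $0$ if there is none. This is a $k$-category valuation with maximum $T_\ell$. Call $T_\ell$ minus her payment her \emph{loss}.

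\paragraph{Yes-instances.}
For each piece, let $s^*$ encode its part of a satisfying assignment. Price its items at their floors, adding $1/r$ to $X_j(a)$ if $a>s^*_j$, and to $Y_{\ell,j}(a)$ if $a<s^*_j$. This pricing is monotone. If $s_j>t_j$, then $s_j>s^*_j$ or $t_j<s^*_j$. So every listed bundle costs at least its worth, and no buyer can obtain positive utility. Each buyer wants some $S_\ell(s^*,s^*)$, which costs exactly $T_\ell$. Hence all losses are zero.

\paragraph{No-instances.}
Fix a monotone pricing $p$. Let $u_\ell$ be the maximum of $0$ and of $w(S)-p(S)$ over the listed bundles of layers up to $\ell$, with $u_0=0$. A buyer of layer $\ell$ has utility at least $u_{\ell-1}$, and hence loss at least $u_{\ell-1}$.

Call her \emph{served} if her purchase has value $T_\ell$. An unserved buyer has loss at least $L-1$. The purchase of a served buyer dominates a wanted bundle $S_\ell(s,s)$. We say that she \emph{uses} $s$. By monotonicity,
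\[
w(S_\ell(s,s))-p(S_\ell(s,s))\ge u_{\ell-1}.
\]

Call layer $\ell$ \emph{flat} if $u_\ell-u_{\ell-1}<1/4$, and \emph{steep} otherwise. Suppose served buyers in flat layers $\ell$ and $\ell'$, possibly equal, use different codewords $s,t$ for the same piece. Exchange the $X$-items of their bundles to form $S_\ell(t,s)$ and $S_{\ell'}(s,t)$. The total price does not change, while the total worth increases by $|\{j:s_j\ne t_j\}|/r\ge1/2$. Thus
\[
u_\ell+u_{\ell'}\ge u_{\ell-1}+u_{\ell'-1}+1/2,
\]
contradicting flatness.

So one assignment satisfies the clauses of all served buyers in flat layers. At least a $\gamma$ fraction of the buyers must therefore be unserved or in steep layers. If at least a $\gamma/2$ fraction are unserved, the expected loss is at least $\gamma(L-1)/2$. Otherwise there are $h\ge\gamma L/2\ge2$ steep layers. The $i$th of them has $u_{\ell-1}\ge(i-1)/4$, so the expected loss is at least $h(h-1)/(8L)$. In both cases it is at least $\gamma^2L/64$. Since $T_\ell\le7L^2$, a $(1+\eps)$-approximate pricing separates yes-instances from no-instances.

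\paragraph{Size.}
We have $m=O(N)$, $b=O(\log N)$ and $n=O(\kappa L^2Q)$. For large $N$, this gives $\log n=O(N/(\kappa L^2))=O(\eps^2N/(k\log k))$, with an absolute constant. Writing down the instance takes time $n^{O(k)}\poly(N)=2^{O(\eps^2N)}$. The assumed algorithm takes time $2^{O(cN)}$. For small $c$ and $\eps_0$ this contradicts Gap-ETH.
\end{proof}

\subsection{A PTAS with the optimal exponent}

\begin{theorem}
For $k\ge2$, a pricing with revenue at least $(1-7\alpha)\opt$ can be found in time $n^{O(K^2k\log k)}\poly(m,b)$.
\end{theorem}

\begin{proof}
Given a monotone pricing $p$ and a threshold $\tau$, obtain $q$ by rounding each price up into $B_\tau\cup\{\infty\}$. A buyer \emph{passes} at $\tau$ if her purchase under $(1-\alpha)q$ has $q$-price at least $\tau$. The \emph{score} of $p$ is the expected total weight of the thresholds that she passes. We show that the score tracks the revenue, and then maximize it.

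By Lemma~\ref{lem:grid}(b), a bundle $S$ with $p(S)\le K\tau$ satisfies
\[
q(S)-p(S)\le\tfrac14\big(\alpha^2p(S)+\alpha^2\tau+\alpha\max\{0,p(S)-2\tau\}\big).
\]
Treating the cases $p(S)\le2\tau$ and $p(S)>2\tau$ separately, we obtain
\begin{equation}\label{eq:bundle}
q(S)-p(S)\le\alpha|p(S)-\tau|\qquad\text{if }p(S)\le K\tau\text{ and }|p(S)-\tau|\ge\alpha\tau.
\end{equation}

\paragraph{Step 1: an optimal pricing has a high score.}
Suppose the buyer pays $P$ for $S$ under $p$, and let $\tau\in[\alpha P,(1-\alpha)P]$. Let $S'$ be her purchase under $(1-\alpha)q$. Adding her two optimality inequalities and using \eqref{eq:bundle},
\[
\alpha q(S')\ge p(S')-(1-\alpha)q(S')\ge P-(1-\alpha)q(S)\ge\alpha P-\alpha(P-\tau)=\alpha\tau.
\]
So she passes. By \eqref{eq:weight}, an optimal pricing has score at least $(1-4\alpha)\opt$.

\paragraph{Step 2: a high score gives high revenue.}
Suppose she passes at $\tau$ with purchase $S'$, and let $S$ be her purchase under $(1-2\alpha)p$. Adding the optimality inequalities gives
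\[
(1-\alpha)q(S)-(1-2\alpha)p(S)\ge(1-\alpha)q(S')-(1-2\alpha)p(S')\ge\alpha\tau.
\]
If $p(S)\le(1-\alpha)\tau$, then by \eqref{eq:bundle} the left side is at most $\alpha p(S)+(1-\alpha)\alpha(\tau-p(S))<\alpha\tau$, a contradiction. So she pays at least $(1-3\alpha)\tau$. Applying this to the largest threshold that she passes shows that $\rev((1-2\alpha)p)$ is at least $1-3\alpha$ times the score of $p$.

\paragraph{Step 3: maximizing the score.}
The contribution of $\tau$ to the score depends only on the restriction of the profile to $B_\tau$. Let a \emph{state} at $\tau$ be any coordinatewise nondecreasing map from $B_\tau$ to bundles. By Lemma~\ref{lem:grid}(c), there are at most $(n+1)^{k|B_\tau|}=n^{O(K^2k\log k)}$ states. A longest-path computation finds a highest-scoring sequence of states in which consecutive states agree on their common levels.

Every monotone pricing gives such a sequence. Conversely, by Lemma~\ref{lem:grid}(a), such a sequence defines a single map on the union of the windows. This map is nondecreasing, because any two consecutive levels of the union share a window. Indeed, $\tau_t,\tau_{t+1}\in B_{\tau_t}$, the levels of the union up to $\tau_1$ lie in the first window, and those from $2^b$ on lie in the last. Price each item at the least level at which the map reaches it, or at $\infty$ if there is none. This pricing has the given states, so it has maximum score. We output it scaled by $1-2\alpha$.
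\end{proof}

\appendix
\section{Omitted Proofs in Section~\ref{sec:warm}}\label{app:warm}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
The function $g_\tau(z)$ is positive, convex in $\tau$, and $1$-Lipschitz in $z$.

(a) By convexity, each of the two conditions defining $B_\tau$ holds on an interval of $\tau$. For $\tau\in[(1-\alpha)\pi,\pi]$ we have $g_\tau(\pi)=\alpha^2\pi/4\le4\sigma(\pi)$.

(b) Take $2^s\in(g_\tau(z)/2,g_\tau(z)]$. Any positive multiple $\pi$ of $2^s$ within distance $g_\tau(z)$ of $z$ satisfies $\pi\le4K\tau$ and $g_\tau(\pi)\le2g_\tau(z)<4\sigma(\pi)$. So it lies in $B_\tau$. Apply this to the least positive multiple that is at least $z$, and to the largest multiple that is at most $z$, unless the latter is $0$.

(c) Let $\pi<\pi'$ be consecutive in $B_\tau$, and put $g_0=\min\{g_\tau(\pi),g_\tau(\pi')\}$. Then $\pi'-\pi\ge\min\{\sigma(\pi),\sigma(\pi')\}\ge g_0/4$. On a subinterval of length $g_0/4$ at the end attaining $g_0$, we have $g_\tau\le2g_0$. Hence
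\[
|B_\tau|\le1+8\int_0^{4K\tau}\frac{dz}{g_\tau(z)}.
\]
For $k\ge2$, splitting at $\tau/k$ and $3\tau$ bounds the integral by $4(K^2+K^2\ln(3k)+K\ln(4K))$. For $k=1$, we have $g_\tau(z)\ge\frac\alpha8\max\{\alpha\tau,|z-\tau|\}$, so the integral is $O(K\log K)$. In this case every $\pi\in B_\tau$ also satisfies $\pi\ge\sigma(\pi)\ge\alpha(\tau-\pi)/16$. Thus $\pi\ge\alpha\tau/17>\alpha^2\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Replace each occurrence of a variable by a fresh copy. Spread the rewritten clauses evenly over the first $L/2$ layers, so that each of these layers has at most $9N/L$ copies. For each original variable, join its copies by a cycle of implications, and place the whole cycle in one of the last $L/2$ layers. Each copy then occurs in the two layers of a pair, which determines its block.

We place the cycles one at a time. Call a pair full once its block has at least $20DN/L^2$ copies. Each of the first $L/2$ layers lies in at most $9L/(20D)$ full pairs. The at most $D$ copies of a variable therefore rule out fewer than $L/2$ layers, and its cycle can avoid all full pairs. Every block ends with at most $20DN/L^2+D=O(N/L^2)$ variables, and so every layer has $O(N/L)$ clauses. Add a fresh variable to each block, and equalize the layers with tautologies on these variables.

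Satisfiability is preserved. Conversely, take an assignment that violates $V$ clauses of $\Psi'$, and give each original variable the value of one of its copies. If a clause of $\Psi$ is violated, then either its rewritten form is violated or one of its variables has a violated cycle. So at most $DV$ clauses of $\Psi$ are violated. For a no-instance this gives $V\ge\gamma_0N/D=\Omega(M)$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:total}}\label{app:marks}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
Call $v$ \emph{active} for $(a,\ell,h)$ if $v_h-v_\ell>\alpha^2a$, and let $\mu$ be the probability of this event. On $[\ell,h]$ define
\[
\Phi(i)=\E\big[\mathbf 1[v\text{ is active}]\cdot\min\{4Ka,\ v_h-v_i\}\big].
\]
This function is nonincreasing, is at most $4Ka\mu$, and vanishes at $h$. The marks are $h$ and, for $s=0,\dots,K^8$, the least $i$ with $\Phi(i)\le4Ka\mu s/K^8$. Moving an item down to the nearest mark increases $\Phi$ by at most $4a\mu/K^7$.

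Let $p^*$ be a finite monotone optimal pricing, and let $y$ be the profile of $(1-\alpha)p^*$. For a level $\pi\in[a,Ka]$, let $x(\pi)$ be the largest mark of $(a,y(a),y(Ka))$ that is at most $y(\pi)$. Then $x$ is nondecreasing and agrees with $y$ at the anchors. Put $p_i=\inf\{\pi:x(\pi)\ge i\}$. This pricing has profile $x$ on the levels, has the required form, and satisfies $p\ge(1-\alpha)p^*$. It remains to bound its revenue.

Let $\mu_a$ be the probability of being active for $(a,y(a),y(Ka))$. We first show that
\begin{equation}\label{eq:active}
\sum_aa\mu_a\le2K^2\opt.
\end{equation}
For each anchor with $y(a)<y(Ka)$, offer the item $y(Ka)$ at price $\alpha^2a$, and offer nothing else. A buyer who is active at $a$ can get utility above $v_{y(a)}$. She therefore buys an item above $y(a)$ and pays at least $\alpha^2a$. Her active anchors sum to at most twice the largest of them, which proves \eqref{eq:active}.

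Now suppose a buyer pays $P>0$ for item $i$ under $p^*$, and buys $j$ under $p$. Let $\pi$ be the least level that is at least $(1-\alpha)P$. Then $\pi\le(1-\alpha+\alpha^2)P$ and $y(\pi)\ge i$. Put $d=v_{y(\pi)}-v_{x(\pi)}$. Since $x(\pi)$ costs at most $\pi$ under $p$,
\[
v_j-p_j\ge v_i-d-\pi\qquad\text{and}\qquad v_i-P\ge v_j-p^*_j.
\]
Hence $\frac{\alpha}{1-\alpha}p_j\ge p^*_j-p_j\ge\alpha(1-\alpha)P-d$. Her payment therefore drops by at most $2\alpha P+\min\{P,Kd\}$.

Take the anchor with $a<\pi\le Ka$, and let $h=y(Ka)$. If she is not active at $a$, then $Kd\le\alpha a\le\alpha P$. Suppose she is active. We have $P\le2Ka$, and her choice under $p^*$ gives $v_h-v_{y(\pi)}\le v_h-v_i\le p^*_h\le2Ka$. So the integrand of $\Phi(x(\pi))-\Phi(y(\pi))$ at this buyer is at least $\min\{2Ka,d\}\ge\min\{P,Kd\}/K$. The integrand is nonnegative at all other buyers. Thus the active buyers with this $\pi$ contribute at most $4a\mu_a/K^6$ to $\E\min\{P,Kd\}$.

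Each interval $(a,Ka]$ contains $8K^2\log_2K\le K^3$ levels. By \eqref{eq:active}, all active buyers together contribute at most $8\alpha\opt$. The total loss is at most $(2+1+8)\alpha\opt$.
\end{proof}

\end{document}
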